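# A gap is enough: a short proof of the Noris–Tavares–Verzini theorem on normalized solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noris, Tavares and Verzini proved existence and conditional orbital stability of normalized ground states for coupled Schrödinger equations on bounded domains, up to and including the Sobolev critical exponent. They showed that the admissible masses form a star-shaped set containing an explicit region. We give a short proof with the same constants. One homogeneity identity yields both star-shapedness and compactness. It also shows that their smallness condition for compactness is unnecessary: minimizing sequences in a ball are compact as soon as the infimum on the ball is smaller than the infimum on its boundary.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be a bounded domain, $\mu_1,\mu_2>0$, $\beta\in\mathbb R$ and $p>1$. If $N\ge3$, assume $p\le 2^*-1$, where $2^*=2N/(N-2)$. Put $q=p+1$. On $H=H^1_0(\Omega;\mathbb C^2)$, with $\|u\|^2=\int_\Omega|\nabla u_1|^2+|\nabla u_2|^2$, define

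$$
E(u)=\frac12\|u\|^2-\frac1q\int_\Omega f(u),\qquad f(z)=\mu_1|z_1|^q+2\beta|z_1z_2|^{q/2}+\mu_2|z_2|^q,
$$

and $Q(u)=(\|u_1\|_2^2,\|u_2\|_2^2)$. For $\rho\in[0,\infty)^2$ write $|\rho|=\rho_1+\rho_2$, and let $M_\rho$ be the set of real-valued $u\in H$ with $Q(u)=\rho$. Critical points of $E$ on $M_\rho$ solve

$$
-\Delta u_i+\omega_iu_i=\mu_i|u_i|^{p-1}u_i+\beta|u_j|^{(p+1)/2}|u_i|^{(p-3)/2}u_i,\qquad \{i,j\}=\{1,2\},\tag{1}
$$

for some $\omega_1,\omega_2\in\mathbb R$. They give standing waves of

$$
\mathrm i\,\partial_t\Psi_i+\Delta\Psi_i+\mu_i|\Psi_i|^{p-1}\Psi_i+\beta|\Psi_j|^{(p+1)/2}|\Psi_i|^{(p-3)/2}\Psi_i=0.\tag{2}
$$

For $\kappa>0$ set

$$
B=\{u\in M_\rho:\|u\|^2\le\kappa\},\qquad U=\{u\in M_\rho:\|u\|^2=\kappa\},\qquad c=\inf_BE,\qquad \hat c=\inf_UE,
$$

with $\inf\emptyset=+\infty$. We say that **$(\rho,\kappa)$ has a gap** if $c<\hat c$. Writing $u^\sharp=(|u_1|,|u_2|)$, the set of local ground states is

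$$
G=\{u\in H:\ u^\sharp\in B,\ E(u)=c\}.
$$

It is *orbitally stable* if for every $\varepsilon>0$ there is $\delta>0$ such that solutions of (2) starting within $\delta$ of $G$ exist for all $t\ge0$ and stay within $\varepsilon$ of $G$. As in [NTV], stability is conditional on local well-posedness:

> **(WP)** For every datum in $H$, (2) has a unique solution in $C([0,T_0);H)$, where $T_0>0$ depends only on a bound for the norm of the datum. The solution conserves $Q$ and $E$.

The constants come from the Gagliardo–Nirenberg inequality

$$
\|v\|_q^q\le C_{N,p}\|\nabla v\|_2^{2a}\|v\|_2^{4r},\qquad a=\frac{N(p-1)}4,\qquad r=\frac{p+1}4-\frac{N(p-1)}8 .
$$

Let $b=2C_{N,p}/q$ and, with the convention $0^0=1$,

$$
m_i=b\mu_i\rho_i^{2r}\ \ (i=1,2),\qquad m_0=b\beta^+(\rho_1\rho_2)^r,\qquad P(x,y)=m_1x^{2a}+2m_0x^ay^a+m_2y^{2a}.
$$

Finally, let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\Delta$, with $L^2$-normalized eigenfunctions $\varphi_1>0$ and $\varphi_2$. Put $\lambda=\lambda_1$ if $\beta\ge-\sqrt{\mu_1\mu_2}$, and $\lambda=\lambda_2$ otherwise.

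### 1.2 Known results

In [NTV], where $\kappa$ is written $\alpha|\rho|$, the admissible set $A$ consists of the origin and of those $\rho\neq0$ for which some $(\rho,\kappa)$ has a gap. When $p=2^*-1$, this $\kappa$ must also satisfy

$$
\kappa-\lambda_1|\rho|\le\Lambda^{-(N-2)/2},\qquad \Lambda:=\max\{P(x,y):x,y\ge0,\ x^2+y^2=1\}.\tag{S}
$$

In that case $r=0$, so $\Lambda$ does not depend on $\rho$. The main result of [NTV] (Theorems 1.5 and 1.10, with the accompanying existence statement) is the following.

**Theorem A** (Noris–Tavares–Verzini). *Let $p>1+4/N$. The set $A$ is star-shaped with respect to the origin and contains every $\rho$ such that*

$$
\Big[\max\{\mu_1\rho_1^{2r},\mu_2\rho_2^{2r}\}+\beta^+(\rho_1\rho_2)^r\Big]\,|\rho|^{a-1}\le R:=\frac{p+1}{2C_{N,p}}\,\frac{(a-1)^{a-1}}{a^a}\,\lambda^{1-a}.\tag{3}
$$

*For $\rho\in A$ and any $\kappa$ as in the definition of $A$, the level $c$ is attained at a nonnegative solution of (1), and $G$ is orbitally stable under (WP).*

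Replacing $\lambda$ by $\lambda_2$ can only decrease $R$, and gives a constant depending only on $\Omega,N,p$.

The later proofs that I know treat existence for a single equation.

- Pierotti, Verzini and Yu [PVY] give a short alternative proof of the scalar critical case, with strict inequality in (3). It shares its ingredients with their mountain-pass analysis, whose compactness tool is Struwe's global compactness theorem.
- Song and Zou [SZ] work on star-shaped domains.
- Chang, Liu and Yan [CLY] refer to [NTV] for the compactness of minimizing sequences.
- Jin and Zhang [JZ, Proposition 2.1] adapt the argument of [NTV] to combined powers, under the strict form of (S).

The compactness arguments of [NTV, PVY, JZ] follow Brezis and Nirenberg [BN1]: a loss of compactness has a minimal size, set by the Sobolev constant, and one checks that there is no room for it.

### 1.3 What is new

**Theorem B.** *In the setting of §1.1:*

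**(a)** *If $(\rho,\kappa)$ has a gap, so does $(s^2\rho,s^2\kappa)$ for every $0<s\le1$.*

**(b)** *If $p>1+4/N$ and $\rho\ne0$ satisfies (3), then $(\rho,\kappa)$ has a gap for $\kappa=\frac a{a-1}\lambda|\rho|$. If $p=2^*-1$, this $\kappa$ satisfies (S).*

**(c)** *If $(\rho,\kappa)$ has a gap, every minimizing sequence for $E$ on $B$ is relatively compact in $H$. The level $c$ is attained at a nonnegative solution of (1), which is a local minimizer of $E$ on $M_\rho$.*

**(d)** *If $(\rho,\kappa)$ has a gap and (WP) holds, then $G$ is orbitally stable.*

**Theorem B implies Theorem A.** The scaling in (a) multiplies the left side of (S) by $s^2\le1$, so it preserves (S). Hence $A$ is star-shaped. The other assertions are (b), (c) and (d).

Parts (c) and (d) are stronger than in Theorem A, because they do not assume (S). To my knowledge this is new even for one equation. The main point, however, is the proof, which treats subcritical and critical exponents together.

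| Step | In [NTV] | Here |
|---|---|---|
| Star-shapedness | Existence of a minimizer, its Euler–Lagrange system, an auxiliary maximization problem and a descent curve (§3.5) | One inequality between infima |
| Compactness | Several Brezis–Lieb expansions, estimates of mixed terms, and the threshold (S) (§3.3) | One splitting and the same homogeneity identity, with no threshold |
| Stability | Compactness for complex sequences with varying masses, the equality case of the diamagnetic inequality, and a third energy level (§4) | An exit-time argument near $G$ |

The radius and test functions in (b) are those of [NTV]. Lemma 1 below is a form of the Brezis–Lieb lemma [BL], with the standard proof by Vitali's theorem (cf. [St]). Stability follows the scheme of Cazenave and Lions [CL]. Rescaling one piece of a split minimizing sequence is a familiar device in global minimization (cf. [L, BN2]); here it is used to reach the boundary $U$.

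Sections 2 and 3 contain the complete proof and use no result of [NTV]. Section 4 deduces the other existence and stability theorems of that paper.

## 2. Two facts about the energy

Since $f$ is homogeneous of degree $q>2$,

$$
E(tv)=t^qE(v)+\tfrac12(t^2-t^q)\|v\|^2\qquad(t>0).\tag{4}
$$

In particular, $E(tv)\le t^qE(v)$ for $t\ge1$.

**Lemma 1.** *$E$ is Lipschitz on bounded subsets of $H$. If $u\in H$ and $v_n\rightharpoonup0$ in $H$, then*

$$
E(u+v_n)=E(u)+E(v_n)+o(1).
$$

*Proof.* Since $q/2>1$, the function $f$ is $C^1$ on $\mathbb C^2=\mathbb R^4$. Its gradient is homogeneous of degree $q-1$, so

$$
|f(z+w)-f(w)|\le C|z|\,(|z|+|w|)^{q-1}.
$$

The Hölder and Sobolev inequalities give the first claim.

For the second, the quadratic part of $E$ splits by weak convergence. It suffices to argue along subsequences, so by Rellich's theorem we may assume $v_n\to0$ a.e. Then $h_n=f(u+v_n)-f(v_n)\to f(u)$ a.e. Hölder's inequality gives $\int_D|h_n|\le C'\|u\|_{L^q(D)}$ for all measurable $D\subset\Omega$ and all $n$. Vitali's theorem yields $\int_\Omega h_n\to\int_\Omega f(u)$. ∎

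We also use the elementary inequality $\|u^\sharp\|\le\|u\|$. It gives $E(u^\sharp)\le E(u)$, with equality exactly when $\|u^\sharp\|=\|u\|$.

## 3. Proof of Theorem B

### (a) Scaling down preserves the gap

The map $u\mapsto su$ sends $B$ and $U$ onto the corresponding sets for $(s^2\rho,s^2\kappa)$. Since $s^2\ge s^q$, identity (4) gives

$$
\inf_{sB}E\ \le\ s^qc+\tfrac12(s^2-s^q)\kappa\ <\ s^q\hat c+\tfrac12(s^2-s^q)\kappa\ =\ \inf_{sU}E.\qquad∎
$$

### (b) The explicit region

For $u\in M_\rho$ put $x=\|\nabla u_1\|_2$ and $y=\|\nabla u_2\|_2$. The Cauchy–Schwarz and Gagliardo–Nirenberg inequalities give

$$
2E(u)\ge x^2+y^2-P(x,y).\tag{5}
$$

Let $L=\max\{m_1,m_2\}+m_0>0$, so that $P(x,y)\le L(x^{2a}+y^{2a})$. Here $a>1$, and for the chosen $\kappa$ condition (3) says exactly that

$$
L\kappa^{a-1}\le1/a.\tag{6}
$$

On $U$ we have $x^2+y^2=\kappa$. By Poincaré's inequality, both $x^2$ and $y^2$ are at most $\kappa-\lambda_1\min_i\rho_i$. Hence

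$$
2\hat c\ \ge\ \kappa-L\kappa\,\big(\kappa-\lambda_1\min_i\rho_i\big)^{a-1}\ \ge\ \kappa\Big(1-\frac1a\Big)=\lambda|\rho|,
$$

and the second inequality is strict if $\rho_1\rho_2>0$.

Now let $w=(\sqrt{\rho_1}\,e_1,\sqrt{\rho_2}\,e_2)$. If $\beta\ge-\sqrt{\mu_1\mu_2}$, take $e_1=e_2=\varphi_1$. Otherwise take for $e_1,e_2$ the $L^2$-normalized positive and negative parts of $\varphi_2$. In both cases $\|w\|^2=\lambda|\rho|<\kappa$. Also $f(w)\ge0$, by completing the square in the first case and because $e_1e_2=0$ in the second. Therefore

$$
2c\le2E(w)\le\lambda|\rho|.
$$

The last inequality is strict if $\rho_1\rho_2=0$, since then $\int_\Omega f(w)>0$. So $c<\hat c$ in all cases.

If $p=2^*-1$, then $a-1=2/(N-2)$ and $\Lambda\le L$. Thus (6) gives $\kappa<\Lambda^{-(N-2)/2}$, which implies (S). ∎

### (c) The gap implies compactness

The idea is that a remainder which does not tend to zero can be amplified until it reaches $U$, at no cost in energy.

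Let $u_n\in B$ with $E(u_n)\to c$. Along a subsequence, $u_n=u+v_n$ with $v_n\rightharpoonup0$ in $H$ and $v_n\to0$ in $L^2$. Then $u\in B$, so $E(u)\ge c$, and Lemma 1 gives

$$
E(v_n)\to c-E(u)\le0.\tag{7}
$$

Suppose that $\|v_n\|\ge\delta>0$ along a further subsequence. Fix $T>1$ with $T\delta>2\sqrt\kappa$. For $t\in[1,T]$, let $\gamma_n(t)\in M_\rho$ be obtained from $u+tv_n$ by multiplying each component by the positive constant that restores its mass. A component with $\rho_i=0$ is identically zero and is left alone.

Since $v_n\to0$ in $L^2$, these constants tend to $1$ uniformly in $t$. So for large $n$ the path $\gamma_n$ is well defined and continuous, and

$$
\sup_{1\le t\le T}\|\gamma_n(t)-(u+tv_n)\|\to0 .
$$

It starts at $\gamma_n(1)=u_n\in B$. For large $n$ it ends outside $B$, because $\|u+Tv_n\|\ge T\delta-\sqrt\kappa>\sqrt\kappa$. Hence $\gamma_n(t_n)\in U$ for some $t_n\in[1,T]$. As $t_nv_n\rightharpoonup0$, Lemma 1, (4) and (7) give

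$$
\hat c\ \le\ E(\gamma_n(t_n))\ =\ E(u)+E(t_nv_n)+o(1)\ \le\ E(u)+t_n^q\big(c-E(u)\big)+o(1)\ \le\ c+o(1).
$$

This contradicts the gap. Therefore $v_n\to0$ in $H$, and $E(u)=c$.

The pair $u^\sharp$ is also a minimizer, and the gap forces $\|u^\sharp\|^2<\kappa$. So $u^\sharp$ is a local minimizer on $M_\rho$, and it solves (1) by the Lagrange multiplier rule. If $\rho_i=0$, the $i$-th equation holds trivially. ∎

### (d) Stability

*The set $G$ is compact.* If $u\in G$, then $c\le E(u^\sharp)\le E(u)=c$. So $u^\sharp$ minimizes $E$ on $B$, and $\|u\|^2=\|u^\sharp\|^2<\kappa$. Given $u_n\in G$, part (c) and Rellich's theorem provide a subsequence with $u_n\rightharpoonup u$ and $u_n^\sharp\to u^\sharp$ in $H$. Then

$$
\|u_n\|=\|u_n^\sharp\|\to\|u^\sharp\|\le\|u\|,
$$

so $u_n\to u$ strongly and $u\in G$.

*Solutions stay near $G$.* By compactness of $G$ and Sobolev's inequality, every sufficiently small $\varepsilon>0$ satisfies

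$$
\operatorname{dist}(w,G)\le\varepsilon\ \Rightarrow\ \|w\|^2\le\kappa,\qquad\qquad \|v\|\le3\varepsilon\ \Rightarrow\ E(v)\ge\tfrac14\|v\|^2.\tag{8}
$$

Fix such an $\varepsilon$. We claim that solutions starting close enough to $G$ never reach distance $\varepsilon$ from $G$. Otherwise the conservation laws give $w_n\in H$ with

$$
\operatorname{dist}(w_n,G)=\varepsilon,\qquad Q(w_n)\to\rho,\qquad E(w_n)\to c.
$$

Along a subsequence, $w_n\rightharpoonup u$ and $\|w_n-g\|\to\varepsilon$ for some $g\in G$. Then $\|u-g\|\le\varepsilon$ and $Q(u)=\rho$. By (8), $u^\sharp\in B$, so $E(u)\ge E(u^\sharp)\ge c$. Moreover $\|w_n-u\|\le3\varepsilon$ for large $n$, so (8) and Lemma 1 give

$$
\tfrac14\|w_n-u\|^2\le E(w_n-u)\to c-E(u)\le0 .
$$

Hence $w_n\to u\in G$, contradicting $\operatorname{dist}(w_n,G)=\varepsilon$.

By continuity in time, solutions starting close enough to $G$ stay within $\varepsilon$ of $G$ as long as they exist. They are therefore bounded, and so global by (WP). ∎

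This completes the proof of Theorems A and B.

## 4. Consequences and remarks

### 4.1 The mass-subcritical and mass-critical cases

**Corollary 2** (cf. [NTV, Theorem 1.1]). *Suppose that $p<1+4/N$, or that $p=1+4/N$ and*

$$
\max\{m_1,\ m_2,\ m_1+m_2+m_0^2-m_1m_2\}<1.\tag{9}
$$

*Then $\inf_{M_\rho}E$ is attained at a nonnegative solution of (1). Under (WP), the set $\{u\in H:u^\sharp\in M_\rho,\ E(u)=\inf_{M_\rho}E\}$ is orbitally stable.*

Condition (9) is the hypothesis of [NTV, Theorem 1.1(ii)] multiplied by $b=NC_{N,p}/(N+2)$.

*Proof.* If $p<1+4/N$, then $P$ is homogeneous of degree $2a<2$. If $p=1+4/N$, then $a=1$, and (9) says that the quadratic form $x^2+y^2-P(x,y)$ is positive definite. In both cases (5), which holds for every $p$, shows that $E$ is coercive and bounded below on $M_\rho$. So for large $\kappa$ we have $c=\inf_{M_\rho}E<\hat c$, and the set in the statement equals $G$. Apply (c) and (d). ∎

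### 4.2 Strict positivity

Theorem A asserts only nonnegativity. If $\beta\ge0$, or $p\ge3$, or $\rho_1\rho_2=0$, then every nonnegative solution of (1) in $M_\rho$ has $u_i>0$ in $\Omega$ whenever $\rho_i>0$.

Indeed, $w=u_1+u_2$ solves $-\Delta w=Vw$ with $|V|\le C(1+w^{p-1})$. If $N\ge3$, then $V\in L^{N/2}$, and the Brezis–Kato theorem ([BK], [St, Lemma B.3]) states that an $H^1$ solution of such an equation lies in $L^s_{\rm loc}$ for all $s<\infty$. If $N\le2$, this follows from Sobolev's embedding. Elliptic regularity gives $u\in C^1(\Omega)$. In the three listed cases $-\Delta u_i+Cu_i\ge0$ locally, and the strong maximum principle applies.

Strict positivity is stated without restriction in [NTV, Theorems 1.1 and 3.5]. Some restriction is needed, because sublinear competitive couplings produce dead cores, as shown by Tavares, Verzini and Yu [TVY]. Here is a direct counterexample in the setting of Corollary 2.

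Take $\Omega=(0,1)$, $p=2$ and $\rho_1,\rho_2>0$. Let $u$ be a nonnegative minimizer and let $\beta\to-\infty$. Comparison with a fixed pair having disjoint supports, together with (5), bounds $\|u\|$ and $|\beta|\int(u_1u_2)^{3/2}$. Testing (1) with $u_1$ then bounds $\omega_1$. Along a subsequence $u$ converges uniformly, so $u_2\ge\delta>0$ on a fixed interval $I$ with midpoint $x_0$. On $I$, equation (1) gives $u_1''\ge K\sqrt{u_1}$ with $K\to\infty$.

The function $h=(K/12)^2(x-x_0)^4$ solves $h''=K\sqrt h$ and exceeds $u_1$ on $\partial I$ for large $K$. Since $u_1-h$ is convex wherever it is positive, $u_1\le h$ on $I$. Thus $u_1(x_0)=0$.

### 4.3 The scalar critical equation

**Corollary 3** ([NTV, Theorem 1.11]). *Let $N\ge3$, $\mu>0$ and $0<\sigma\le(R/\mu)^{(N-2)/2}$, where $R$ is computed with $p=2^*-1$ and $\lambda=\lambda_1$. Then*

$$
-\Delta u+\omega u=\mu u^{2^*-1},\qquad u\in H^1_0(\Omega),\qquad\|u\|_2^2=\sigma,
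$$

*has a positive solution with $\omega\in(-\lambda_1,0)$, which is a local minimizer of the energy. The corresponding set of local ground states is conditionally orbitally stable.*

*Proof.* Apply Theorem B and §4.2 with $\mu_1=\mu_2=\mu$, $\beta=0$ and $\rho=(\sigma,0)$. Testing the equation with $\varphi_1$ gives $\omega>-\lambda_1$. Here $q=2a$ and $\mu C_{N,p}=aL$, so testing with $u$ gives

$$
\omega\sigma\le\|\nabla u\|_2^2\,\big(aL\|\nabla u\|_2^{2(a-1)}-1\big).
$$

This is negative by $\|\nabla u\|_2^2<\kappa$ and (6). ∎

### 4.4 Scope

The proofs of (a), (c) and (d) use only that $f$ is $C^1$, homogeneous of degree $q$, and a function of the moduli of the components. They apply unchanged to any number of components, and they require no regularity of $\partial\Omega$.

The auxiliary Proposition 1.4 of [NTV] concerns balls that satisfy (S) but need not have a gap. Part (c) replaces it for the purposes of Theorem A. Part (c) also covers equality in (S), which the definition of $A$ allows, whereas the argument of [NTV, Proposition 3.4] assumes strict inequality. We do not revisit the separate application to segregation as $\beta\to-\infty$ [NTV, Theorem 1.12].

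## References

[BK] H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.

[BL] H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[BN1] H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.

[BN2] H. Brezis, L. Nirenberg, *A minimization problem with critical exponent and nonzero data*, in: Symmetry in Nature, Scuola Normale Superiore, Pisa, 1989, 129–140.

[CL] T. Cazenave, P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.

[CLY] X. Chang, M. Liu, D. Yan, *Positive normalized solutions of Schrödinger equations with Sobolev critical growth in bounded domains*, arXiv:2505.07578.

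[JZ] Z.-F. Jin, W. Zhang, *Existence and nonexistence of normalized solutions for nonlinear Schrödinger equation involving combined nonlinearities in bounded domain*, arXiv:2602.16263.

[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.

[NTV] B. Noris, H. Tavares, G. Verzini, *Normalized solutions for nonlinear Schrödinger systems on bounded domains*, Nonlinearity 32 (2019), 1044–1072. Statements and numbering refer to arXiv:1807.03082.

[PVY] D. Pierotti, G. Verzini, J. Yu, *Normalized solutions for Sobolev critical Schrödinger equations on bounded domains*, SIAM J. Math. Anal. (2025); arXiv:2404.04594.

[St] M. Struwe, *Variational Methods*, 4th ed., Springer, 2008.

[SZ] L. Song, W. Zou, *Two positive normalized solutions on star-shaped bounded domains to the Brézis–Nirenberg problem*, J. Differential Equations 460 (2026), 114169.

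[TVY] H. Tavares, G. Verzini, J. Yu, *On the emergence of dead cores in elliptic systems with sublinear competitive interactions*, arXiv:2607.25943.
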